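\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\pagestyle{plain}
\setlength{\baselineskip}{15pt}
\title{Nice graphs are 2-distant sum distinguishable\\ with $(2+o(1))\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge coloring with positive integers is $r$-distant sum distinguishing if any two vertices at distance at most $r$ have different sums of incident colors. Przyby{\l}o conjectured that $(2+o(1))\Delta$ colors suffice for $r=2$ in every nice graph of maximum degree $\Delta$. We prove this conjecture, and the constant $2$ is best possible. More generally, $(1+o(1))(\Delta+\Delta^{r-1})$ colors suffice for every fixed $r\geq2$, for both proper edge colorings and proper total colorings. This also settles his two asymptotic conjectures for $r\geq3$.
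\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and have neither loops nor multiple edges. We call a graph \emph{nice} when none of its components is a single edge. Two distinct vertices at distance at most $r$ are \emph{$r$-neighbors}, and $N_r(v)$ denotes the set of $r$-neighbors of $v$. The \emph{sum} at $v$ is $\sum_{e\ni v}c(e)$ for an edge coloring $c$, and $c(v)+\sum_{e\ni v}c(e)$ for a total coloring $c$. The \emph{$r$-distant sum distinguishing index} $\chi'_{\Sigma,r}(G)$ of a nice graph $G$ is the least $k$ for which some proper edge coloring with colors $1,\ldots,k$ gives different sums to all pairs of $r$-neighbors. The parameter $\chi''_{\Sigma,r}(G)$ is defined in the same way from proper total colorings, and exists for every graph.

These parameters descend from the irregularity strength \cite{Chartrand} and from the 1-2-3 conjecture \cite{KLT}, which was proved by Keusch \cite{Keusch}. The case $r=1$ was introduced in \cite{Flandrin,Pilsniak}, and it is known that $\chi'_{\Sigma,1}(G)\leq(1+o(1))\Delta$ \cite{P1}. For larger $r$ the number of colors may have order $\Delta^{r-1}$, even if the coloring is not required to be proper \cite{Pdist}. Przyby{\l}o \cite{Pedge} showed that every nice graph with $\Delta\geq2$ satisfies
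\[
\chi'_{\Sigma,2}(G)\leq13\Delta-6,\qquad \chi'_{\Sigma,3}(G)\leq6\Delta^2+\Delta,\qquad \chi'_{\Sigma,r}(G)\leq6\Delta^{r-1}\quad(r\geq4).
\]
He later reduced the last constant to $4+o(1)$ for graphs of minimum degree at least $\ln^8\Delta$ \cite{Pmin}. For total colorings he obtained the bounds $(18+o(1))\Delta$ for $r=2$ and $(2+o(1))\Delta^{r-1}$ for $r\geq3$ \cite{Ptotal}. He posed the following conjectures.

\begin{conj}[\cite{Pedge}]\label{c1}
Every nice graph satisfies $\chi'_{\Sigma,2}(G)\leq(2+o(1))\Delta$.
\end{conj}

\begin{conj}[\cite{Pedge}]\label{c2}
For each $r\geq3$, every nice graph satisfies $\chi'_{\Sigma,r}(G)\leq(1+o(1))\Delta^{r-1}$.
\end{conj}

\begin{conj}[\cite{Ptotal}]\label{c3}
For each $r\geq3$, every graph satisfies $\chi''_{\Sigma,r}(G)\leq(1+o(1))\Delta^{r-1}$.
\end{conj}

The case $r=2$ is the delicate one. There, properness affects the leading term: a vertex of degree $\Delta$ uses about half of all the colors, and it may still need almost every sum available to it. We prove all three conjectures, with no assumption on the minimum degree.

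\begin{thm}\label{thm1}
For every integer $r\geq2$ there is $\Delta_0$ such that every graph $G$ of maximum degree $\Delta\geq\Delta_0$ satisfies
\[
\chi''_{\Sigma,r}(G)\leq\Delta+\Delta^{r-1}+18\Delta^{r-1-1/600}.
\]
If $G$ is nice, the same bound holds for $\chi'_{\Sigma,r}(G)$.
\end{thm}

\begin{corollary}\label{cor}
Conjectures \ref{c1}, \ref{c2} and \ref{c3} are true, and every graph satisfies $\chi''_{\Sigma,2}(G)\leq(2+o(1))\Delta$. In both bounds for $r=2$, the constant $2$ cannot be lowered.
\end{corollary}

\begin{proof}
The upper bounds are immediate from Theorem \ref{thm1}. For a prime power $q$, the polarity graph of the projective plane over $\mathbb F_q$ has diameter $2$ and maximum degree $\Delta=q+1$, and $(\Delta-1)^2$ of its vertices have degree $\Delta$ \cite{Brown}. These vertices need pairwise different sums. A sum of $j$ distinct elements of $\{1,\ldots,k\}$ takes at most $j(k-j)+1$ values. With $j=\Delta$ for edge colorings and $j=\Delta+1$ for total colorings, this forces $k\geq2\Delta-2$.
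\end{proof}

The plan of the proof resembles that of Deng's theorem on $3$-edge weightings of regular graphs \cite{Deng}, which builds on work of Deng and Qiu \cite{DQ}. In that argument the vertices are split into layers $I_0,I_1,\ldots$, and target sums are prescribed before the edges are weighted. A vertex reaches its target mainly through edges to lower layers, so the higher it lies, the more edges it can draw on. The bottom layer $I_0$ takes up the remaining discrepancies, and its conflicts are removed in a second phase. We follow it in leaving a bottom layer $I_0$ to a second phase, but two main ingredients differ. Our layers are random, as in the random orderings of Przyby{\l}o \cite{Porder,Ptotal}, whereas those of \cite{Deng} are maximum independent sets. Moreover, the weight that a vertex receives from higher layers, which is controlled by matchings in \cite{Deng}, is here predicted by a fixed point argument.

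Several other devices are borrowed. Allowing a vertex two possible sums is the idea of Kalkowski, Karo\'nski and Pfender \cite{KKP}. Shifting the colors of a proper coloring by a fixed large number appears in \cite{Pedge,Ptotal}. Sparse random sets of vertices were used to correct sums by Przyby{\l}o \cite{PFL} and by Przyby{\l}o and Wei \cite{PW}. A fixed point theorem is combined with the local lemma, for a different problem, in \cite{FLC}.

Przyby{\l}o \cite{Ptotal} also conjectured that $\chi''_{\Sigma,r}(G)\leq\Delta+\Delta^{r-1}+C$ with $C$ depending only on $r$. Theorem \ref{thm1} gives this asymptotically for $r\geq2$, but not with a constant error term. The proof of Theorem \ref{thm1} occupies Section \ref{sec:proof}.

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

We need five lemmas, the first three of which are quoted from the literature.

\begin{lemma}[Molloy and Reed \cite{MR}]\label{l:total}
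Every graph of sufficiently large maximum degree $\Delta$ has a proper total coloring with $\Delta+10^{26}$ colors.
\end{lemma}

\begin{lemma}[Kakutani \cite{Kakutani}]\label{l:fix}
Let $C\subseteq\mathbb R^n$ be nonempty, compact and convex. Suppose that $\Phi$ assigns to each $\mu\in C$ a nonempty convex set $\Phi(\mu)\subseteq C$, and that $\{(\mu,\nu):\nu\in\Phi(\mu)\}$ is closed. Then $\mu\in\Phi(\mu)$ for some $\mu\in C$.
\end{lemma}

\begin{lemma}[Chernoff and Hoeffding bounds, see \cite{JLR}]\label{l:ch}
Let $X$ be a sum of at most $n$ independent $\{0,1\}$-valued random variables, and let $0<\delta\leq1$ and $a,z>0$.
\begin{itemize}[nosep]
\item If $\E X\leq a$, then $\Pr(X\geq(1+\delta)a)\leq\exp(-\delta^2a/3)$.
\item If $\E X\geq a$, then $\Pr(X\leq a/2)\leq\exp(-a/8)$.
\item In all cases, $\Pr(|X-\E X|\geq z)\leq2\exp(-2z^2/n)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:lll}
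Fix $r$ and let $\Delta$ be sufficiently large. Attach independent random variables to the vertices and edges of a graph of maximum degree $\Delta$. Suppose that each vertex $v$ has at most $\Delta$ bad events, each of probability at most $\exp(-\Delta^{1/20})$ and determined by the variables of $v$, of $N_r(v)$ and of the edges at $v$. Then with positive probability no bad event occurs.
\end{lemma}

\begin{proof}
A bad event at $v$ is mutually independent of all bad events at vertices of distance more than $2r$ from $v$, hence of all but at most $\Delta^{2r+2}$ others. The symmetric Lov\'asz local lemma \cite{AS} applies.
\end{proof}

The next lemma is a weak form of a lemma of Bonamy and Przyby{\l}o \cite{BP}.

\begin{lemma}\label{l:sum}
Let $A_1,\ldots,A_h$ be finite sets of at least $2h$ integers each. The sums $c_1+\cdots+c_h$, with $c_i\in A_i$ and the $c_i$ distinct, take more than $\sum_i(|A_i|-2h)$ values.
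\end{lemma}

\begin{proof}
Choose distinct $c_i$ greedily, with $c_i$ among the $h$ smallest elements of $A_i$. For $i=1,\ldots,h$ in turn, raise $c_i$ one step at a time through all larger elements of $A_i$ that differ from the other current values. This takes at least $|A_i|-2h$ steps, and each step increases the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $r\geq2$. All inequalities below are claimed for sufficiently large $\Delta$. We construct a proper total coloring $c$ in which $r$-neighbors have different values of
\[
\sigma(v)=\lambda c(v)+\sum_{e\ni v}c(e).
\]
Here $\lambda=1$ for the first assertion of the theorem. For the second, $\lambda=0$ and $G$ is nice. Put
\begin{gather*}
D=\Delta^{r-1},\qquad m=\lceil\Delta^{1/600}\rceil,\qquad \eta=1/m,\qquad \tau=\Delta^{1/4},\qquad \tau_0=\Delta^{1/5},\\
Q=\lceil D/m\rceil,\qquad K=D+10Q,\qquad P=\Delta+10^{26},\qquad M=m^2.
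\end{gather*}

\medskip
\noindent\textbf{Partition.}
A vertex is \emph{high} if its degree exceeds $\tau$, and \emph{low} otherwise. Let $h(v)$ be the number of high neighbors of $v$. We divide the vertices into five classes:
\begin{itemize}[nosep]
\item $L_0$, $L_1$ and $L_2$ consist of the low vertices with $h(v)=0$, with $1\leq h(v)\leq\tau_0$ and with $h(v)>\tau_0$, respectively;
\item $H_1$ consists of the high vertices with $h(v)<m^{-8}d(v)$, and $H_2$ of the other high vertices.
\end{itemize}

For a neighbor $u$ of $v$, let $R(v,u)$ be the set of vertices at distance at most $r-1$ from $u$ in $G-v$. Then
\begin{equation}\label{e:R}
|R(v,u)|\leq1+(d(u)-1)\sum_{i=0}^{r-2}(\Delta-1)^i\leq d(u)\Delta^{r-2}.
\end{equation}
These sets cover $N_r(v)$. Hence $|N_r(v)|\leq n(v)$, where $n(v)=h(v)D+d(v)\tau\Delta^{r-2}$, and
\begin{equation}\label{e:n}
n(v)\leq\begin{cases}
\tau^2\Delta^{r-2}&\text{if }v\in L_0,\\
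(1+\eta)h(v)D&\text{if }v\in L_1\cup L_2\cup H_2,\\
2m^{-8}d(v)D&\text{if }v\in H_1.
\end{cases}
\end{equation}

Let $\ell$ be the largest integer with $2^\ell M\leq Q$, so that $\ell=O(\log\Delta)$. The $\ell+2$ numbers $1,M,2M,4M,\ldots,2^\ell M$ are called \emph{steps}. We make the following random choices, independently for all vertices and edges.
\begin{itemize}[nosep]
\item A vertex $v\notin L_0$ becomes a \emph{helper} with probability $m^{-4}$, and then receives a uniformly random step $s(v)$. A vertex of $H_2$ may instead become an \emph{absorber}, which happens with probability $m^{-8}$.
\item An edge is \emph{marked} with probability $m^{-17}$ if both its ends are high, and with probability $m^{-34}$ if it joins $L_2$ to a high vertex. No other edge is marked.
\end{itemize}
Put $s(v)=0$ if $v$ is not a helper. A vertex of $L_1\cup L_2\cup H_2$ that is neither a helper nor an absorber is \emph{ordinary}. The bottom layer $I_0$ consists of $H_1$ and the absorbers.

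A \emph{switch} is an edge joining a low helper to a high vertex, or a high helper to an absorber. The switch \emph{belongs} to the helper named in this description. An edge is \emph{special} if it is a switch or is marked.

\begin{claim}\label{cl:roles}
The random choices can be made so that the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)},nosep]
\item For $v\notin L_0$, the set $N_r(v)$ contains at most $2m^{-4}n(v)$ helpers and at most $2m^{-8}n(v)$ absorbers.
\item Every vertex is incident with at most $6m^{-4}\Delta$ special edges.
\item For each step, every high vertex $v$ is adjacent to at least $d(v)/(4(\ell+2)m^4)$ helpers with that step. If $v\in H_1$, this holds even if only low helpers are counted.
\item For $v\in L_2\cup H_2$, at most $\eta h(v)$ of the edges from $v$ to high vertices are marked or lead to an absorber.
\item Every $v\in L_2$ is incident with at least $h(v)/(2m^{34})$ marked edges. Every $v\in H_2$ has at least $d(v)/(2m^{33})$ marked edges to $I_0$, and at most $2d(v)/m^{34}$ marked edges to $L_2$.
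\end{enumerate}
\end{claim}

\begin{proof}
Property (P2) is trivial at low vertices. At a high vertex it suffices to count the edges that are marked or lead to a helper or an absorber, and each edge is of this kind with probability at most $3m^{-4}$. For (P3), no neighbor of a high vertex lies in $L_0$, and at least half of the neighbors of a vertex of $H_1$ are low. For (P5), a vertex $v\in H_2$ has at least $m^{-8}d(v)$ high neighbors, each of which lies in $I_0$ with probability at least $m^{-8}$.

Thus each condition concerns a sum of independent indicator variables. Each upper bound is at least twice the expectation, each lower bound is at most half of it, and all the bounds exceed $\Delta^{1/10}$. The claim follows from Lemmas \ref{l:ch} and \ref{l:lll}.
\end{proof}

Fix such choices from now on.

\medskip
\noindent\textbf{Colors.}
We use three disjoint intervals of colors.
\begin{itemize}[nosep]
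\item The interval $[1,Q]$ is for low vertices and for edges with two low ends.
\item The interval $(Q,7Q]$ is for special edges.
\item The interval $\Pi=(7Q,\,7Q+P+K]$ is for everything else.
\end{itemize}
The largest color is $\Delta+D+17Q+10^{26}$. This is within the bound of the theorem, and is at most $3D$.

By Lemma \ref{l:total}, $G$ has a proper total coloring $a$ with colors in $(7Q,7Q+P]$. Set $c(v)=a(v)$ for each high vertex $v$. A \emph{main edge} is a non-special edge that joins a high vertex to a high vertex or to a vertex of $L_2$. In the latter case its low end is ordinary. Each main edge $e$ will receive one of its two \emph{reserved} colors $a(e)$ and $a(e)+K$. As $K\geq P$, any such choice is proper on the main edges and the high vertices. The only other edges colored from $\Pi$ are those joining an ordinary vertex of $L_1$ to a high vertex.

Special edges will be colored from $[3Q,6Q]$ until Phase~2. The \emph{shadow} of a special edge of color $z$ is $\{z-s(v),z,z+s(v)\}$ if the edge is a switch belonging to $v$, and $\{z\}$ otherwise. All shadows then lie in $(Q,7Q]$. We always color special edges so that adjacent ones have disjoint shadows. Put $\varphi=\lceil110m^{-4}\Delta\rceil$, and note that $\varphi\leq Q/6$. By (P2), this rule excludes at most $9\cdot12m^{-4}\Delta<\varphi$ colors for any one edge.

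\begin{claim}\label{cl:tune}
Let $e_1,\ldots,e_k$ be uncolored special edges at a common vertex. If $k\geq2$, then for every integer $T\in[4kQ,5kQ]$ they can be colored from $[3Q,6Q]$ with total $T$. If $k=1$, this holds for all but at most $\varphi$ such integers.
\end{claim}

\begin{proof}
The case $k=1$ is clear. Let $k\geq2$. For $i=1,\ldots,k-2$, choose a permitted color for $e_i$ so that $c(e_1)+\cdots+c(e_i)$ is within $\varphi$ of $iT/k$. The remaining amount $T'$ is within $\varphi$ of $2T/k$. We give the last two edges the colors $z$ and $T'-z$, where $|z-T'/2|\leq2\varphi$. There are at least $4\varphi$ candidates for $z$. At most $2\varphi$ are excluded by edges already colored, and at most $9$ by the shadows of these two edges meeting each other, so a candidate remains. All $k$ colors are within $3\varphi$ of $T/k$, and hence lie in $[3Q,6Q]$.
\end{proof}

\noindent\textbf{Goal.}
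Each vertex $v\notin L_0$ will receive an integer \emph{target} $y(v)$. Write $Y(v)=\{y(v),y(v)+s(v)\}$. These vertices are of four \emph{kinds}, and the kind restricts the residue of the target:
\[
\begin{array}{l|c|c|c|c}
\text{kind}&\text{vertex of }H_1&\text{absorber}&\text{helper outside }H_1&\text{ordinary}\\ \hline
y(v)\bmod M&0&2&3&\text{not in }\{0,1,2,3,4\}
\end{array}
\]
Every step is congruent to $0$ or $1$ modulo $M$, so vertices of different kinds have disjoint sets $Y(v)$. It is therefore enough to find a proper total coloring with the following properties:
\begin{enumerate}[label=(G\arabic*),nosep]
\item $r$-neighbors in $L_0$ have different sums, and $\sigma(v)\leq Q$ for all $v\in L_0$;
\item $\sigma(v)\in Y(v)$ for all $v\notin L_0$;
\item $Y(u)\cap Y(v)=\emptyset$ whenever $u,v$ are $r$-neighbors of the same kind.
\end{enumerate}
Indeed, a vertex outside $L_0$ is incident with an edge that has a high end, so its sum exceeds $Q$. Phase~1 deals with the vertices outside $I_0$, and Phase~2 with $I_0$.

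\subsection*{Phase 1: Choosing and reaching the targets}\mbox{}

\emph{Step 1: the vertices of $L_0$.} Color the low vertices properly with colors at most $\tau+1$. Then color the edges with two low ends one at a time, with colors at most $3\tau^2\Delta^{r-2}$, as follows.

Let $u,v\in L_0$ be $r$-neighbors. If no edge is incident with exactly one of them, then $uv$ is a component of $G$. In that case $\lambda=1$, and $c(u)\neq c(v)$ gives $\sigma(u)\neq\sigma(v)$. Otherwise, assign the pair $\{u,v\}$ to the last edge in the order that is incident with exactly one of them. When that edge is colored, exactly one integer would make $\sigma(u)=\sigma(v)$, and we avoid it. By \eqref{e:n}, at most $2\tau^2\Delta^{r-2}$ pairs are assigned to one edge. Properness excludes at most $2\tau+2$ further colors, so a color is always available.

The colors used in this step contribute at most $3(\tau+1)\tau^2\Delta^{r-2}\leq Q$ to any sum. Thus (G1) holds.

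\smallskip
\emph{Step 2: the low helpers and the special edges.} Treat the low helpers one at a time. Let $v$ be the current one and let $h=h(v)\geq1$. Its uncolored edges are the $h$ switches belonging to it. By Claim \ref{cl:tune}, we can give $\sigma(v)$ all but at most $\varphi$ of $hQ+1$ consecutive values. At least
\[
hQ/M-1-\varphi\geq hD/(2m^3)
\]
of these attainable values are congruent to $3$ modulo $M$. By (P1) and \eqref{e:n}, at most $4hD/m^4$ helpers lie in $N_r(v)$. For each one $u$ that has been treated, at most four values of $y(v)$ would make $Y(v)$ meet $Y(u)$. Hence we can choose an attainable target $y(v)\equiv3\pmod M$ that avoids all such intersections. Color the switches of $v$ so that $\sigma(v)=y(v)$.

After this, give each remaining special edge a permitted color within $\varphi$ of $9Q/2$.

\smallskip
\emph{Step 3: the ordinary vertices of $L_1$.} Treat these one at a time. Let $v$ be the current one and let $h=h(v)$. For a high neighbor $u$ of $v$, let $k(u)$ be the number of neighbors of $u$ in $L_1$. Let $A_u$ be obtained from $\Pi$ by removing $c(u)$, both reserved colors of every main edge at $u$, and the colors already used on edges from $u$ to $L_1$. Then
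\[
|A_u|\geq P+K-1-2(\Delta-k(u))-(k(u)-1)\geq D-\Delta+k(u)+10Q.
\]
We will color the edges $uv$ with distinct colors $c(uv)\in A_u$, which preserves properness. By Lemma \ref{l:sum}, the number of attainable values of $\sigma(v)$ exceeds
\begin{equation}\label{e:att}
\sum_u\bigl(D-\Delta+k(u)\bigr)+10hQ-2h^2,
\end{equation}
where $u$ runs over the high neighbors of $v$.

The set $R(v,u)$ contains the $d(u)-k(u)$ neighbors of $u$ outside $L_1$. By \eqref{e:R}, the number of its vertices in $L_1$ is therefore at most
\[
d(u)(\Delta^{r-2}-1)+k(u)\leq D-\Delta+k(u).
\]
The sets $R(v,u')$ for low neighbors $u'$ of $v$ contain at most $\tau^2\Delta^{r-2}$ vertices in total. Also, the attainable values lie in an interval of length $3hD$, so at most $15hD/M+5$ of them have a residue in $\{0,\ldots,4\}$ modulo $M$. Since
\[
10hQ-2h^2>\tau^2\Delta^{r-2}+15hD/M+5,
\]
it follows from \eqref{e:att} that some attainable value has a residue outside $\{0,\ldots,4\}$ and differs from the targets of all previously treated ordinary $r$-neighbors of $v$. Take it as $y(v)$, and color the edges so that $\sigma(v)=y(v)$.

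We have $y(v)\leq Q+3\tau_0D<\tau Q$. Every high vertex will have sum greater than $\tau Q$. Consequently,
\begin{equation}\label{e:sep}
\text{no ordinary vertex of $L_1$ can have the same sum as a high vertex.}
\end{equation}

\smallskip
\emph{Step 4: layers and a fixed point.} Only the main edges are now uncolored. Call a vertex \emph{active} if it lies in $H_2\setminus I_0$ or is an ordinary vertex of $L_2$. The active vertices are exactly the vertices outside $L_0\cup I_0$ that have no target yet.

Put $\beta=MD$, and define the \emph{blocks} $B_j=\{j\beta,\ldots,(j+1)\beta-1\}$ for $0\leq j\leq4\Delta$. They cover all possible sums. An \emph{option} is a pair $(x,j)$, where $j$ is the index of a block and $x\in[0,1]$ is a multiple of $1/(\Delta K)$. The \emph{possible layers} of an active vertex are $\eta,2\eta,\ldots,1$ if it is high, and only $1$ if it is low. A \emph{profile} $\mu$ specifies, for every active vertex $v$ and every possible layer $t$ of $v$, a probability distribution $\mu_{v,t}$ on the options.

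A profile defines the following random experiment. Independently, each active vertex $v$ chooses a possible layer $t_v$ uniformly at random, and then an option $(x_v,j_v)$ according to $\mu_{v,t_v}$. Put $t_v=x_v=0$ for $v\in I_0$. For an ordinary vertex $v\in L_1$, put $t_v=1$ and let $B_{j_v}$ be the block containing $y(v)$. For a main edge $e=uv$, define
\[
\pi_e=\begin{cases}
x_v&\text{if $v$ is low},\\
(1-2\eta)x_v+\eta(x_u+x_v)&\text{if $u,v$ are high and }t_v>t_u,\\
\eta(x_u+x_v)&\text{if $u,v$ are high and }t_v=t_u.
\end{cases}
\]
Thus $0\leq\pi_e\leq1$, and $\pi_e$ is governed mainly by the end in the higher layer. Each main edge draws an independent uniform number $\xi_e\in[0,1]$. It receives the color $a(e)+K$ if $\xi_e<\pi_e$, and $a(e)$ otherwise.

For an active vertex $v$, let $S_v(t,x)$ be the expectation of $\sigma(v)$ when $t_v=t$ and $x_v=x$ are imposed and all other choices are made as above. We also define a random variable $Z_v(t,j)$, which counts the competitors of $v$ for the block $B_j$.
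\begin{itemize}[nosep]
\item If $v$ is ordinary, $Z_v(t,j)$ is the number of ordinary vertices $u\in N_r(v)$ with $t_u\leq t$ and $j_u=j$.
\item If $v$ is a helper, $Z_v(t,j)$ is the number of helpers $u\in N_r(v)\setminus H_1$ whose \emph{footprint} meets $B_j\cup(B_j+s(v))$. The footprint of $u$ is $Y(u)$ if $u$ is low, and $B_{j_u}\cup(B_{j_u}+s(u))$ if $u$ is high.
\end{itemize}
An option $(x,j)$ is \emph{admissible} for $(v,t)$ under $\mu$ if
\begin{enumerate}[label=(\alph*),nosep]
\item $j\beta\leq S_v(t,x)\leq(j+1)\beta$, and
\item $\E Z_v(t,j)$ is at most $(1-2\eta)\beta$ if $v$ is ordinary, and at most $D/10$ if $v$ is a helper.
\end{enumerate}

\begin{claim}\label{cl:fix}
There is a profile $\mu$ such that every $\mu_{v,t}$ is supported on options that are admissible for $(v,t)$ under $\mu$.
\end{claim}

\begin{proof}
We first show that every pair $(v,t)$ has an admissible option under every profile. Write $h=h(v)$. By (P4), at least $(1-\eta)h$ main edges join $v$ to high vertices. Let $e=uv$ be one of them. If $v$ is low, the coefficient of $x$ in $\E\pi_e$ is $1$. If $v$ is high, then $\Pr(t_u<t)\geq t-\eta$, so this coefficient is at least
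\[
(1-2\eta)(t-\eta)+\eta\geq(1-2\eta)t.
\]
The other edges at $v$ do not depend on $x$. Hence $S_v(t,x)$ is an affine function of $x$, with slope at most $\Delta K$ and at least
\[
(1-\eta)(1-2\eta)thK\geq(1+6\eta)thD.
\]
As $x$ runs through its permitted values, $S_v(t,x)$ increases by at most $1$ at a time. So at least $(1+6\eta)th/M$ indices $j$ satisfy (a) for some $x$.

Suppose that $v$ is ordinary. Every ordinary vertex $u$ has $\Pr(t_u\leq t)\leq t$. By \eqref{e:n},
\[
\sum_j\E Z_v(t,j)\leq t|N_r(v)|\leq(1+\eta)thD.
\]
Thus (b) fails for at most $(1+\eta)th/((1-2\eta)M)\leq(1+4\eta)th/M$ indices $j$.

Suppose that $v$ is a helper. A given footprint meets $B_j\cup(B_j+s(v))$ for at most $8$ indices $j$. By (P1) and \eqref{e:n}, we get $\sum_j\E Z_v(t,j)\leq32hD/m^4$. Thus (b) fails for at most $320h/m^4$ indices, which is less than $h/m^3\leq th/M$. In both cases an admissible option exists.

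The profiles form a finite product of simplices. Let $\Phi(\mu)$ be the set of profiles $\nu$ such that every $\nu_{v,t}$ is supported on options admissible for $(v,t)$ under $\mu$. This set is convex, and we have just shown that it is nonempty. The quantities $S_v(t,x)$ and $\E Z_v(t,j)$ are continuous in $\mu$, and the inequalities in (a) and (b) are not strict. So an option that is inadmissible under $\mu$ is inadmissible under all nearby profiles. As there are finitely many options, the graph of $\Phi$ is closed. Lemma \ref{l:fix} gives the required profile.
\end{proof}

\emph{Step 5: the targets of the active vertices.} Run the experiment with the profile from Claim \ref{cl:fix}. For an active vertex $v$, put $g(v)=h(v)$ if $v$ is low, and $g(v)=d(v)$ if $v$ is high. Then $g(v)>\tau_0$, and at most $g(v)$ main edges meet $v$. We want the following to hold for every active vertex $v$:
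\begin{equation}\label{e:conc}
|\sigma(v)-S_v(t_v,x_v)|\leq Kg(v)^{2/3},\qquad
Z_v(t_v,j_v)\leq\begin{cases}(1-\eta)\beta&\text{if $v$ is ordinary},\\ D/5&\text{if $v$ is a helper}.\end{cases}
\end{equation}
Condition on $(t_v,x_v,j_v)$. The colors of the main edges at $v$ are then independent, because their other ends are distinct. By Lemma \ref{l:ch}, the first inequality fails with probability at most $2\exp(-2\tau_0^{1/3})$. The variable $Z_v(t_v,j_v)$ is a sum of independent indicators whose expectation satisfies (b). Since $\eta^2\beta=D$, the second inequality fails with probability at most $\exp(-D/30)$. By Lemma \ref{l:lll}, some outcome satisfies \eqref{e:conc} for all active vertices. Fix such an outcome. This colors the main edges.

We now choose $y(v)\in B_{j_v}$ for each active vertex $v$. Take the ordinary active vertices in nondecreasing order of $t_v$. The block $B_{j_v}$ contains $(1-5/M)\beta>(1-\eta)\beta$ integers whose residue is outside $\{0,\ldots,4\}$. By \eqref{e:conc}, one of them differs from the targets of all ordinary $r$-neighbors $u$ with $t_u\leq t_v$ that already have a target. Take it as $y(v)$. If $v$ is low, then $t_v=1$, so $y(v)$ also differs from the targets of its ordinary $r$-neighbors in $L_1$.

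Take the active helpers in any order. The block $B_{j_v}$ contains $D$ integers congruent to $3$ modulo $M$. A helper $u\in N_r(v)\setminus H_1$ that already has a target has $Y(u)$ inside its footprint. Therefore $Y(u)$ can meet $Y(v)$ only if $u$ is counted by $Z_v(t_v,j_v)$, and then for at most four values of $y(v)$. By \eqref{e:conc}, we can choose $y(v)\equiv3\pmod M$ so that $Y(v)$ avoids all these sets.

\smallskip
\emph{Step 6: reaching the targets.} By (a) and \eqref{e:conc}, each active vertex satisfies
\begin{equation}\label{e:err}
|\sigma(v)-y(v)|\leq Kg(v)^{2/3}+\beta\leq3Dg(v)\Delta^{-1/15}\leq g(v)D/m^{36}.
\end{equation}
Consider $k\geq2$ special edges at a vertex, each with a color within $\varphi$ of $9Q/2$. Since $\varphi\leq Q/6$, Claim \ref{cl:tune} lets us recolor them so that their total changes by any prescribed integer of absolute value at most $kQ/3$.

First let $v\in L_2$ be active. By (P5), recoloring its marked edges can change $\sigma(v)$ by any integer of absolute value up to $h(v)D/(6m^{35})$. By \eqref{e:err}, we can make $\sigma(v)=y(v)$. Do this for all such $v$. No other low vertex is affected.

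Each recolored edge has changed by at most $3Q$. By (P5) and \eqref{e:err}, an active high vertex $v$ now satisfies
\[
|\sigma(v)-y(v)|\leq\frac{d(v)D}{m^{36}}+\frac{6d(v)Q}{m^{34}}\leq\frac{8d(v)D}{m^{35}}.
\]
Its marked edges to $I_0$ still have their colors from Step~2. By (P5), recoloring them can change $\sigma(v)$ by any integer of absolute value up to $d(v)D/(6m^{34})$. So we can make $\sigma(v)=y(v)$, affecting no other vertex outside $I_0$. Do this for all such $v$.

Now $c$ is a proper total coloring, and $\sigma(v)=y(v)$ for all $v\notin L_0\cup I_0$. Steps 2, 3 and 5, together with \eqref{e:sep}, give (G3) for ordinary vertices and for helpers outside $H_1$.

\subsection*{Phase 2: Resolving the conflicts in $I_0$}\mbox{}

We treat first the vertices of $H_1$ and then the absorbers, one at a time. Throughout, every vertex $v$ that has a target keeps $\sigma(v)\in Y(v)$.

Let $u$ be the current vertex. If $u\in H_1$, we use the switches joining $u$ to low helpers. If $u$ is an absorber, we use the switches joining $u$ to all adjacent helpers. In either case these helpers already have targets. For such a switch $uv$, belonging to $v$, exactly one of the following changes is allowed:
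\begin{itemize}[nosep]
\item if $\sigma(v)=y(v)$, we may add $s(v)$ to $c(uv)$;
\item if $\sigma(v)=y(v)+s(v)$, we may subtract $s(v)$ from $c(uv)$.
\end{itemize}
The change keeps $\sigma(v)\in Y(v)$ and affects only the sums at $u$ and $v$. Each switch is changed at most once in this phase, so its color stays in the shadow it had at the end of Phase~1. Hence $c$ remains proper and within the permitted intervals.

The changes on different switches at $u$ can be made independently. The attainable values of $\sigma(u)$ thus form a translate of the set of subset sums of the corresponding steps. By (P3), each step occurs at least
\[
N=\left\lceil\frac{d(u)}{4(\ell+2)m^4}\right\rceil\geq M
\]
times. Using $M-1$ copies of $1$, one copy of each of $M,2M,\ldots,2^{\ell-1}M$, and $N$ copies of $2^\ell M$, we obtain every integer in $[0,N2^\ell M]$ as a subset sum. Since $2^\ell M>Q/2$, each residue class modulo $M$ contains at least
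\begin{equation}\label{e:last}
N2^\ell\geq\frac{d(u)D}{8(\ell+2)m^7}>\frac{8d(u)D}{m^8}
\end{equation}
attainable values of $\sigma(u)$.

\emph{Case 1: $u\in H_1$.} By \eqref{e:n}, $u$ has at most $2d(u)D/m^8$ $r$-neighbors. For each one $u'\in H_1$ that has been treated, at most four values of $y(u)$ would make $Y(u)$ meet $Y(u')$. By \eqref{e:last}, some attainable value congruent to $0$ modulo $M$ avoids all of these.

\emph{Case 2: $u$ is an absorber.} By (P1) and \eqref{e:n}, $N_r(u)$ contains at most $4d(u)D/m^8$ absorbers. By \eqref{e:last}, some attainable value congruent to $2$ modulo $M$ differs from the targets of all those that have been treated.

In either case, take this value as $y(u)$ and change the switches so that $\sigma(u)=y(u)$. When all of $I_0$ has been treated, (G2) and (G3) hold. No edge at a vertex of $L_0$ has changed since Step~1, so (G1) still holds. Theorem \ref{thm1} follows.
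\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm1} and Corollary \ref{cor} show that $2$ is the optimal leading constant for both $\chi'_{\Sigma,2}$ and $\chi''_{\Sigma,2}$. The two terms of the bound $\Delta+\Delta^{r-1}$ have separate roles in the proof. About $\Delta$ colors make the coloring proper, and an optional shift by about $\Delta^{r-1}$ separates the sums. A vertex in layer $t$ controls about a fraction $t$ of its edges to high vertices, and it must avoid about a fraction $t$ of its $r$-neighbors. The fixed point lets it use this balance with almost no loss. We have not tried to optimize the exponent $1/600$.

\medskip
\noindent\textbf{Future work.} Three questions remain.
\begin{itemize}
\item Does $\chi''_{\Sigma,r}(G)\leq\Delta+\Delta^{r-1}+C$ hold, as conjectured in \cite{Ptotal}? The random fluctuations in Step~5 are too large for our method to reach this precision.
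\item Is there a constant $C$ such that $\chi'_{\Sigma,2}(G)\leq2\Delta+C$ for every nice graph? The polarity graphs show that $C\geq-2$ is necessary.
\item Can colorings as in Theorem \ref{thm1} be found in polynomial time? Our use of Kakutani's theorem does not supply an algorithm.
\end{itemize}

\end{document}
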